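# Spin-polarization oscillations in ferromagnetic double barrier junctions beyond the coherent potential approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin polarization of the tunneling density of states in FMS/M/FMS junctions (FMS: ferromagnetic semiconductor monolayer, M: metal) is derived from the quantum s-f model at $T=0$ without a decoupling approximation. Unless the magnetizations are parallel, the electron can emit arbitrarily many magnons. We control this cascade for every spin $S$, coupling $I$ and angle between the magnetizations, with an arbitrarily small level broadening in the FMS layers. For layers a distance $L$ apart, the effective polarization is an explicit periodic function divided by $L$, with a proved error $O(L^{-2})$. Its amplitude is not a decreasing function of the coupling. It grows linearly at small $I$, and at large $I$ its peak tends to a constant, which vanishes only for antiparallel layers or $S=1$.

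**PACS.** 72.25.-b, 75.50.Pp, 75.70.Ak

## I. Introduction

A ferromagnetic semiconductor barrier polarizes the electrons that tunnel through it [1], and two such barriers in series form a magnetoresistive device with nonmagnetic electrodes [2]. Saffarzadeh [3] treated two FMS monolayers separated by a metal, using the s-f model and the single-site coherent potential approximation (CPA). He found numerically that the spin polarization oscillates with the spacer thickness, and that the amplitude falls with the coupling over the range examined. A later mean-field calculation gave oscillations of the magnetoresistance [4].

The one-electron s-f problem is exactly solvable when all localized spins are parallel, both in the bulk [5] and in films [6]. The reason is that at most one magnon can be excited. Antiferromagnetic and unsaturated backgrounds have been treated by decoupling schemes [7]. Spacer oscillations are well understood for electrons moving in a given potential, through Bruno's reflection formula and the stationary phase method [8], and have also been studied with the CPA for disordered junctions [9]. These results do not control the double junction with nonparallel quantum spins. There an electron can reverse its spin at one layer, reverse it again at the other, and continue indefinitely, leaving a magnon each time.

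In this paper we solve that problem asymptotically in the spacer thickness, with an error bound. The main result is Eqs. (25) and (26). It gives all harmonics of the oscillation at every angle and coupling, and it justifies the CPA of Ref. [3] through order $1/L$. The trial state used below is of the kind known from the retraceable-path and self-consistent Born theories of a hole in an antiferromagnet [10]. Its error is estimated by a Kohn-type variational identity [11].

## II. Model and formalism

### A. The junction

The lattice is simple cubic, with hopping and lattice constant equal to one. The FMS layers are two (001) planes, labeled $j=1,2$, a distance $L$ apart, so that the spacer has $L-1$ planes. Let $\Lambda$ be the set of their sites. For one electron,

$$H=H_s+\sum_{x\in\Lambda}|x\rangle\langle x|\,(u-I\,\boldsymbol\sigma\cdot\mathbf S_x),\tag{1}$$

where $H_s$ is the nearest-neighbor hopping, $S\ge1/2$, and $I\neq0$ is real. As in Refs. [3,6], the $\mathbf S_x$ are quantum spins whose magnon energies are neglected. Initially each plane is saturated, and the two magnetizations make an angle $\theta\in[0,\pi]$. The index $\sigma=\pm$ denotes electron spin along or against the local magnetization.

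The real part of $u$ is a band offset, which is zero in Ref. [3]. We set $\operatorname{Im}u=-\eta$ with $0<\eta\le1$. Reference [3] uses a small broadening on every site. We keep it only in the FMS layers, because in the spacer it would damp the oscillations exponentially. Its removal is discussed in Sec. III. The Fermi energy satisfies $-6<E<-2$, which includes the value $E=-5$ of Ref. [3].

Let $G$ be $(E+i0-H)^{-1}$ with both electron positions restricted to $\Lambda$. Let $F$ be its $2\times2$ spin matrix at a site of plane 1, between states without magnons. The polarization is

$$P=\frac{\operatorname{Im}(F_{++}-F_{--})}{\operatorname{Im}(F_{++}+F_{--})},\qquad P_{\rm eff}=P_{\rm double}-P_{\rm single},\tag{2}$$

where $P_{\rm single}$ is evaluated with plane 2 replaced by metal.

For any bounded potential $V$ on $\Lambda$ with $\operatorname{Im}V\le-\eta$, the imaginary part of the resolvent equation gives

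$$-\operatorname{Im}\langle\psi|G\psi\rangle\ge\langle G\psi|(-\operatorname{Im}V)|G\psi\rangle,\qquad \|G\|\le1/\eta.\tag{3}$$

We fix $S$, $I$, $E$ and a bound on $|u|$. The positive constants $C,c$ may change from line to line, but do not depend on $L$, $\theta$ or the magnon number. Both $C$ and $1/c$ are at most a constant times a fixed power of $1/\eta$. In this section $O(\cdot)$ has the same meaning, and $L\ge C$.

For a kernel $T(x,y)$ on $\Lambda$ that is invariant under in-plane translations, we write

$$|T|_\infty=\sup_{x,y}|T(x,y)|,\qquad |T|_2^2=\max_y\sum_x|T(x,y)|^2 .$$

Every row and column has $\ell^2$ norm at most the operator norm $\|T\|$. Parseval's identity gives $|TU|_2\le\sqrt2\,|T|_2\|U\|$.

### B. The effective medium

Put $\epsilon=-2(\cos k_x+\cos k_y)$ and

$$E-\epsilon=-2\cos q,\qquad\gamma=2i\sin q,\qquad\zeta=e^{iqL}.$$

Here $0<q<\pi$ for propagating states, and $q=iy$ with $y>0$ for evanescent ones. The free Green's function is $1/\gamma$ within a plane and $\zeta/\gamma$ between the planes. With $\langle\cdots\rangle$ denoting the average over $\mathbf k_\parallel$, define

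$$\Sigma_+=u-IS,\qquad\Sigma_-=\Sigma_++\frac{2S}{a},\qquad a=\frac1I-f_+,$$

$$f_\sigma=\Big\langle\frac1{\gamma-\Sigma_\sigma}\Big\rangle,\qquad\lambda=\frac{2S}{a^2}\Big\langle\frac1{(\gamma-\Sigma_-)^2}\Big\rangle.\tag{4}$$

The $\Sigma_\sigma$ are the known self-energies of a single saturated plane [6]. No self-consistency is involved. The propagating states bound $\operatorname{Im}a$ below by a positive constant independent of $\eta$. Hence $\Sigma_-$ is bounded and $\operatorname{Im}\Sigma_-\le-\eta$.

Let $\Sigma_j$ be the spin matrix with eigenvalues $\Sigma_\pm$ in the frame of plane $j$, and let $\bar G$ be the Green's function on $\Lambda$ for these potentials. Set $g_j=(\gamma-\Sigma_j)^{-1}$ and $r_j=\Sigma_jg_j$. The Dyson equations are $\bar G_{11}=g_1(1+\zeta\Sigma_2\bar G_{21})$ and $\bar G_{21}=\zeta g_2(1+\Sigma_1\bar G_{11})$. Their solution is

$$\bar G_{11}=g_1+\gamma\zeta^2g_1r_2(1-\zeta^2r_1r_2)^{-1}g_1,\qquad
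\bar G_{21}=\gamma\zeta g_2(1-\zeta^2r_1r_2)^{-1}g_1,\tag{5}$$

and likewise with $1\leftrightarrow2$. Let $\bar G^0$ be the value at $\zeta=0$, and let $\Pi$ project onto local spin $-$. We first show that, in real space,

$$|\bar G-\bar G^0|_\infty+|\bar G\Pi\bar G-\bar G^0\Pi\bar G^0|_\infty\le C/L.\tag{6}$$

For evanescent states, $\|r_j\|=\|\gamma g_j-1\|\le1+Cy$. Thus $\|\bar G-\bar G^0\|\le Ce^{-yL/2}$, and these states contribute $O(L^{-2})$.

For propagating states, $|\gamma-\Sigma_\sigma|^2\ge|\Sigma_\sigma|^2+4\eta\sin q$, so $\|r_j\|\le e^{-c\sin q}$. Expanding (5) gives $\bar G-\bar G^0=\sum_{m\ge1}h_m(q)\zeta^m$, with

$$\|h_m\|\le C\sin q\;e^{-cm\sin q},\qquad\|dh_m/dq\|\le Ce^{-cm\sin q}.$$

Let $a_m(q)=2\sin q\,h_m(q)$ on $[0,\pi]$, and $a_m=0$ on $[-\pi,0]$. This function is continuous on the circle, and both it and its derivative are bounded by $C/m$. The $m$th term of the kernel at lateral distance $\mathbf r$ is

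$$\int\frac{d^3k}{(2\pi)^2}\,\delta(E-\epsilon+2\cos k_z)\,a_m(k_z)\,e^{i\mathbf k_\parallel\cdot\mathbf r+imLk_z}.\tag{7}$$

The Fermi surface is $c_1+c_2+c_3=-E/2\in(1,3)$, where $c_i=\cos k_i$. It is smooth and compact, and its Gaussian curvature is a positive multiple of $\sum_{\rm cyc}(1-c_1^2)c_2c_3$. This sum is positive if all $c_i>0$. Otherwise exactly one is nonpositive, say $c_3=-v$. Then $w=c_1+c_2-1>v$ and $c_1c_2\ge w$, so the sum equals

$$c_1c_2(1-v^2)-v(1+w)(1-c_1c_2)\ge(w-v)(1+vw)>0.$$

The Fourier transform of a smooth density on a compact surface of nonvanishing Gaussian curvature in three dimensions is bounded by $C/(1+|\mathbf R|)$ [12]. Expanding $a_m$ in a Fourier series and using the Cauchy–Schwarz inequality, we bound (7) by

$$C\sum_l\frac{\|\hat a_m(l)\|}{1+|mL+l|}\le\frac Cm\Big[\sum_l\frac1{(1+|l|)^2(1+|mL+l|)^2}\Big]^{1/2}\le\frac C{m^2L}.$$

Summation over $m$ proves the first bound in (6). The argument applies to any bounded $\Sigma_\pm$ with imaginary parts at most $-\eta/2$. Since $\bar G\Pi\bar G=\partial\bar G/\partial\Sigma_-$, Cauchy's estimate on a circle of radius $\eta/2$ proves the second.

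We also need the on-site value $\int\rho(\epsilon)\bar G_{11}\,d\epsilon$. Here $\rho=\mathsf K(1-\epsilon^2/16)/2\pi^2$, with $\mathsf K$ the complete elliptic integral as a function of its parameter. The function $\rho$ is analytic in each lower quadrant, is logarithmic at zero, and has $\rho(-4)=1/4\pi$. Define $q_F\in(0,\pi)$ by

$$\cos q_F=-(E+4)/2.\tag{8}$$

Deform the contour into the lower half-plane, where $\bar G$ is analytic. Let it leave $\epsilon=-4$ along a short arc $q=q_F+iy$, run straight to $0$, and then pass through $2-i$ to $4$.

Off the arc, $\operatorname{Im}q\ge c$, so $\bar G_{11}-g_1$ is exponentially small. On the arc, $\gamma\,d\epsilon=4\sin^2q\,dy$ and $\zeta^2=e^{2iq_FL}e^{-2yL}$. Setting $y=0$ in every factor except $\zeta$ costs at most $C\int ye^{-2yL}dy=O(L^{-2})$. Integration of the geometric series gives

$$\langle\bar G_{11}\rangle=\operatorname{diag}(f_+,f_-)+\Omega(q_FL)/L+O(L^{-2}),\tag{9}$$

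$$\Omega(\alpha)=-\frac{\sin^2q_F}{2\pi}\;\Sigma_1^{-1}\ln\!\big(1-e^{2i\alpha}r_1r_2\big)\,g_1\Big|_{q=q_F}.\tag{10}$$

The logarithm is defined by its convergent power series. It is the same kind of logarithm as in Ref. [8].

### C. The magnon cascade

Label each spin state by its number of deviations from the local axis, and regard these numbers as occupations of bosons $b_x$. Define

$$b=\sum_x|x\rangle\langle x|\,b_x,\qquad\hat n=b^\dagger b .$$

Thus $\hat n$ counts the magnons at the electron's site. Let $e_\pm$ attach the local spinor $\pm$ to a spinless wave function, and put

$$A=\sqrt{\max(2S-\hat n,0)}\;e_-^\dagger-\mathbf 1_{\hat n<2S}\,b\,e_+^\dagger,\qquad A_0=\sqrt{2S}\,e_-^\dagger-b\,e_+^\dagger.\tag{11}$$

On the pair of states $|-,m\rangle,|+,m+1\rangle$, the operator $A^\dagger A$ has diagonal entries $2S-m$ and $m+1$, and off-diagonal entry $-\sqrt{(2S-m)(m+1)}$. It annihilates $|+,0\rangle$ and $|-,2S\rangle$. Therefore

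$$u-I\boldsymbol\sigma\cdot\mathbf S=\Sigma_++W,\qquad W=IA^\dagger A.\tag{12}$$

The bounded operator $W$ preserves the physical subspace, in which all occupations are at most $2S$. We can thus work in the whole boson Fock space without approximation.

Let $R$ be the Green's function for the spin-independent potential $\Sigma_+$. Then

$$G=R+GWR=R+RWG,\qquad\bar G=R+(2S/a)R\Pi\bar G.\tag{13}$$

The limits at $E+i0$ exist in norm. For $R$ and $\bar G$ this holds because (5) is meromorphic in $q$ and bounded by (3). For $G$ it follows from

$$G(Z)-G(Z')=[1+G(Z)W][R(Z)-R(Z')][1+WG(Z')].$$

Introduce the scalar kernels

$$J=e_+^\dagger\bar Ge_+,\qquad K=-\frac{\sqrt{2S}}a\,e_-^\dagger\bar Ge_+.$$

A reflection combined with a spin rotation exchanges the two planes. Hence $J(x,x)=f_++s$ is independent of $x$. Since $\bar G^0$ is diagonal in the local spin, (6) and (9) give

$$|K|_\infty\le C/L,\qquad s=\Omega_{++}/L+O(L^{-2}).\tag{14}$$

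Apply (3) to $\bar G$, with a source of spin $+$ on one site. Keep only the spin $-$ part of the right side, for which $-\operatorname{Im}\Sigma_-=\eta+2S\operatorname{Im}a/|a|^2$. This gives

$$|K|_2^2\le\frac{\operatorname{Im}a+|s|}{\operatorname{Im}a+\eta|a|^2/2S}\le1-2c.\tag{15}$$

We take this $c$ below $1/4$ and set $\kappa^2=1-c$.

Let $\psi$ be a normalized state with the electron at one site of plane 1 and no magnons. Define

$$\Psi_0=\bar G\psi,\qquad\phi_n=\frac{\sqrt{2S}}a\,e_-^\dagger\Psi_n,\qquad\Psi_{n+1}=-\bar Ge_+b^\dagger\phi_n.\tag{16}$$

Then $\phi_{n+1}=Kb^\dagger\phi_n$. The trial state $\Psi$ and the auxiliary state $\phi$ are the sums over $0\le n\le n_*=\lfloor\sqrt L\rfloor$. Primes denote the same construction for the adjoint problem, with $\bar G^\dagger$, $\bar a$ and a source $\psi'$ at the same site. Every bound below also holds for the primed quantities.

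Write $\phi_n(x;X)$ for the amplitude with the electron at $x$ and magnons at $X=(x_1,\dots,x_n)$. It is symmetric in $X$. If $X_j$ denotes $X$ with $x_j$ omitted, then

$$\phi_n(x;X)=n^{-1/2}\sum_jK(x,x_j)\,\phi_{n-1}(x_j;X_j).\tag{17}$$

For any kernel $T$, the commutation relations give

$$bTb^\dagger=T(x,x)+T^\times,\qquad(T^\times\phi_n)(x;X)=\sum_jT(x,x_j)\,\phi_n(x_j;x,X_j).\tag{18}$$

The first term reabsorbs the magnon just emitted. The second absorbs an older one, and has norm at most $n|T|_\infty$ in the $n$-magnon sector.

Let $Q$ project onto $\hat n\ge1$, and put $\|\phi_n\|_*^2=\sum_X\sup_x|\phi_n(x;X)|^2$. Directly from these definitions and (17), (18),

$$\|\phi_n\|_*\le\sqrt n\,|K|_\infty\|\phi_{n-1}\|,\quad
\|Q\phi_n\|\le\sqrt n\,\|\phi_n\|_*,\quad
\|T^\times\phi_n\|\le n\|T\|\,\|\phi_n\|_*.\tag{19}$$

Taking $T=K^\dagger K$, we obtain

$$\|\phi_{n+1}\|^2\le(1-2c)\|\phi_n\|^2+Cn^{3/2}L^{-1}\|\phi_n\|\,\|\phi_{n-1}\|.$$

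For $n\le n_*$ the last coefficient is at most $CL^{-1/4}\le c\kappa$. Induction and (19) now yield

$$\|\phi_n\|\le C\kappa^n,\qquad\|Q\phi_n\|+\|J^\times\phi_n\|\le Cn^{3/2}\kappa^n/L.\tag{20}$$

In particular, the terms produced by truncation at $n_*$ are $O(L^{-2})$.

The difference $\Delta=A-A_0$ accounts for the finite length of the spins. It has the form $\chi_1(\hat n)e_-^\dagger+\chi_2(\hat n)be_+^\dagger$, where $\chi_{1,2}$ are bounded and vanish at $\hat n=0$. From (16) and (18),

$$\sqrt{2S}\,e_-^\dagger\Psi=a\phi,\qquad be_+^\dagger\Psi=-(f_++s+J^\times)\phi+O(L^{-2}).$$

Thus $\Delta=Q\Delta$, and (20) gives $\|\Delta\Psi\|+\|\Delta^\dagger\phi\|\le C/L$. Since $a+f_+=1/I$,

$$A\Psi=\phi/I+\omega,\qquad\omega=(s+J^\times)\phi+\Delta\Psi+O(L^{-2}),\qquad\|\omega\|\le C/L.$$

Equations (13) and (16) imply $\Psi=R(\psi+A_0^\dagger\phi+e_+b^\dagger\phi_{n_*})$. Inserting $R=G-GWR$ gives

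$$G\psi=\Psi+G\Xi,\qquad\Xi=\Delta^\dagger\phi+IA^\dagger\omega-e_+b^\dagger\phi_{n_*},\qquad\|\Xi\|\le C/L.\tag{21}$$

Together with its adjoint counterpart, this gives the exact identity

$$\langle\psi'|G\psi\rangle=\langle\psi'|\bar G\psi\rangle+\langle\Psi'|\Xi\rangle+\langle\Xi'|G\Xi\rangle.$$

The last term is $O(L^{-2})$ by (3). The middle term is

$$\langle\Delta\Psi'|Q\phi\rangle+\langle\phi'|\omega\rangle+I\langle\omega'|\omega\rangle+O(L^{-2}).$$

Its first and third parts are $O(L^{-2})$, as is $\langle\phi'|\Delta\Psi\rangle=\langle Q\phi'|\Delta\Psi\rangle$. Therefore

$$\langle\psi'|G\psi\rangle=\langle\psi'|\bar G\psi\rangle+s\langle\phi'|\phi\rangle+\langle\phi'|J^\times\phi\rangle+O(L^{-2}).\tag{22}$$

By (6), the kernel $K'^\dagger K=(2S/a^2)e_+^\dagger\bar G\Pi\bar Ge_+$ has entries $O(L^{-1})$. Equation (18) then gives $|\langle\phi_n'|\phi_n\rangle|\le Cn\kappa^{2n}/L$ for $n\ge1$. Applying (6) also to the term $n=0$, we find

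$$\langle\phi'|\phi\rangle=\lambda\langle\psi'|\Pi\psi\rangle+O(L^{-1}).\tag{23}$$

### D. Absorption of an older magnon

For the remaining term in (22), the bound (20) gives only $O(L^{-1})$, which is the size of the oscillation itself. We now prove

$$\langle\phi'|J^\times\phi\rangle=O(L^{-2}).\tag{24}$$

By symmetry, with $X$ now containing $n-1$ positions,

$$\langle\phi_n'|J^\times\phi_n\rangle=n\sum_{x,y,X}\overline{\phi_n'(x;y,X)}\,J(x,y)\,\phi_n(y;x,X).$$

Use (17) to write

$$\sqrt n\,\phi_n(y;x,X)=K(y,x)\phi_{n-1}(x;X)+\sum_jK(y,x_j)\phi_{n-1}(x_j;x,X_j).$$

Call the first term direct and the others indirect. Split $\phi_n'$ in the same way.

If both terms are indirect, then at fixed $X$ the summand is a function of $x$, times $J(x,y)$, times a function of $y$. Each such pair is bounded by

$$\|J\|\,|K|_\infty|K'|_\infty\|\phi_{n-1}\|\,\|\phi_{n-1}'\|.$$

Their total is at most $Cn^2\kappa^{2n}/L^2$.

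The direct term of $\phi_n$, paired with the whole of $\phi_n'$, is

$$Y_n(T)=\sqrt n\sum_{x,y,X}\overline{\phi_n'(x;y,X)}\,T(y,x)\,\phi_{n-1}(x;X),$$

with $T(y,x)=J(x,y)K(y,x)$, so that $|T|_2\le C/L$. We estimate $Y_n(T)$ for a general translation-invariant $T$. In the indirect terms of $\phi_n'$, labeled by $l$, we also expand $\phi_{n-1}$ by (17), with label $j$. There are three kinds of contribution.

(i) The direct term of $\phi_n'$ gives $\langle\phi_{n-1}'|U\phi_{n-1}\rangle$, where $U(y,x)=\overline{K'(x,y)}\,T(y,x)$ and $|U|_2\le C|T|_2/L$. For $n\ge2$,

$$\|U\phi_{n-1}\|=\|UKb^\dagger\phi_{n-2}\|\le\sqrt n\,|UK|_2\|\phi_{n-2}\|.$$

For $n=1$ we have $\|U\phi_0\|\le C|U|_2$, because $\phi_0$ is a column of a bounded translation-invariant kernel. The contribution is thus at most $C\sqrt n\,\kappa^{2n}|T|_2/L$.

(ii) The terms $l=j$ sum exactly to $Y_{n-1}(\tilde T)$, where

$$\tilde T(y,z)=\sum_xT(y,x)\,\overline{K'(x,z)}\,K(x,z).$$

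The triangle and Cauchy–Schwarz inequalities give $|\tilde T|_2\le|K|_2|K'|_2|T|_2\le\kappa^2|T|_2$.

(iii) A term with $l\ne j$, which requires $n\ge3$, equals

$$(n-1)^{-1/2}\sum_{y,X}\overline{\phi_{n-1}'(x_l;y,X_l)}\;B_{x_l}(y,x_j)\;\phi_{n-2}(x_j;X_j),$$

$$B_z(y,z')=\sum_xT(y,x)\,\overline{K'(x,z)}\,K(x,z').$$

For every $z$, the Hilbert–Schmidt norm of $B_z$ is at most $|T|_2|K'|_2\|K\|$. Bound $\phi_{n-2}$ by its supremum over $x_j$ and apply Cauchy–Schwarz. The term is then at most $Cn^{-1/2}|T|_2\|\phi_{n-1}'\|\,\|\phi_{n-2}\|_*$. By (19), all these terms total at most $Cn^2\kappa^{2n}|T|_2/L$.

With $Y_0=0$, we have shown

$$|Y_n(T)|\le|Y_{n-1}(\tilde T)|+Cn^2\kappa^{2n}|T|_2/L.$$

Iteration gives $|Y_n(T)|\le Cn^3\kappa^{2n}|T|_2/L$.

The direct term of $\phi_n'$, paired with the whole of $\phi_n$, obeys the same bound on exchanging primed and unprimed quantities. The direct–direct pair has been counted twice, and is bounded by (i). Altogether,

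$$|\langle\phi_n'|J^\times\phi_n\rangle|\le Cn^3\kappa^{2n}/L^2.$$

Summation over $n$ proves (24).

## III. Analytical results

### A. The oscillation law

Combine (9), (14) and (22)–(24). For every $S\ge1/2$, real $I\ne0$, $-6<E<-2$ and bounded range of $u$, there are constants $C_0$ and $p$ such that

$$\boxed{\;\Big\|F-\operatorname{diag}(f_+,f_-)-\frac{\Omega(q_FL)+\lambda\,\Omega_{++}(q_FL)\,\Pi}{L}\Big\|\le\frac{C_0}{\eta^{p}L^2}\;}\tag{25}$$

for all $\theta$, all $L\ge1$ and all $0<\eta\le1$. For the values $L<C$ excluded above, this follows from (3) after enlarging $C_0$ and $p$.

For a single plane, $K=s=0$ and $\Xi=0$, so $F=\operatorname{diag}(f_+,f_-)$ exactly. With $N_\sigma=-\operatorname{Im}f_\sigma>0$, expansion of (2) gives

$$\boxed{\;P_{\rm eff}=\frac{\mathcal P(q_FL)}L+O(L^{-2}),\qquad
\mathcal P=\frac{2\operatorname{Im}\big[N_+(\Omega_{--}+\lambda\Omega_{++})-N_-\Omega_{++}\big]}{(N_++N_-)^2}.\;}\tag{26}$$

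The period is $\pi/q_F$ planes, which is three planes at $E=-5$. For the two alignments of Ref. [3], Eq. (10) reduces to

$$\Omega_{\sigma\sigma}(\alpha)=-\frac{\sin^2q_F}{2\pi}\,\frac{\ln(1-e^{2i\alpha}r_\sigma r_{\sigma'})}{\Sigma_\sigma(\gamma-\Sigma_\sigma)},\qquad r_\sigma=\frac{\Sigma_\sigma}{\gamma-\Sigma_\sigma},\tag{27}$$

where $\gamma=2i\sin q_F$. Here $\sigma'=\sigma$ for parallel layers and $\sigma'=-\sigma$ for antiparallel layers.

The term containing $\lambda$ is absent for rigid barriers. It describes an electron that emits a magnon, crosses the spacer and returns to reabsorb it. Linearizing the CPA equations of Ref. [3] about the single-plane solution produces the same term, since $\lambda$ is the derivative of $f_-$ with respect to $f_+$ in (4). Equation (25) shows that the processes omitted by the CPA do not contribute at order $1/L$.

The broadening can be removed in two ways. First, $\eta$ may tend to zero with $L$, as long as $\eta^pL\to\infty$. The error in (25) is then $o(1/L)$.

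Second, the expansion of $F$ holds for the Hermitian model, with error $O(L^{-2})$, after averaging the real offset $u$ with any fixed smooth weight $w$ of compact support. This follows from the standard boundary-value argument [13]. The remainder in (25) is analytic for $\operatorname{Im}u<0$. Take $p$ to be a positive integer, and extend $w$ as

$$\tilde w(x-i\eta)=\sum_{j\le p}w^{(j)}(x)(-i\eta)^j/j!,$$

cut off smoothly before $\eta=1$. Then $\bar\partial\tilde w=O(\eta^p)$. Stokes' formula turns the average into an area integral against $\bar\partial\tilde w$, which cancels the factor $\eta^{-p}$. The bound (3) justifies taking the limit $E+i0$ inside this integral.

### B. Dependence on the coupling

We now take $I>0$ and let $u\to-i0$ in the coefficient $\mathcal P$. The averages (4) can be evaluated on the contour of Sec. II B. They have finite limits unless a pole lies at $\epsilon=0$ or $4$, that is, unless $(IS)^2=E^2-4$ or $(4-E)^2-4$. Neither value affects the limits considered here.

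**Weak coupling.** On that contour $\gamma$ is bounded away from zero. Hence $\Sigma_\pm=\mp IS+O(I^2)$, $\lambda=O(I^2)$ and $N_\pm=N_0+O(I)$, where $N_0/\pi$ is the bulk density of states. Only the first harmonic contributes at first order, with $(r_2)_{\pm\pm}=\mp IS\cos\theta/\gamma+O(I^2)$. Thus

$$\mathcal P(\alpha)=\frac{IS\cos\theta\,\cos2\alpha}{16\pi N_0\sin q_F}+O(I^2).\tag{28}$$

In both collinear alignments the amplitude initially increases with the coupling.

**Strong coupling at fixed phase.** Put $\xi=1/(IS)$, $v_\sigma=-1/\Sigma_\sigma$, $\gamma_1=\langle\gamma\rangle$ and $\Gamma=\operatorname{Im}\gamma_1>0$. Also define

$$\beta=\frac{S-1}{S+1},\qquad\lambda_0=\frac{2S}{(S+1)^2},\qquad\mu=\beta^2+\lambda_0,\qquad\nu=\frac{2S(2S-1)}{(S+1)^3}.$$

Equation (4) gives $v_+=\xi$ and

$$v_-=-\xi\,\frac{S-1+y}{S+1-y},\qquad y=1-f_+/\xi=\gamma_1\xi-\langle\gamma^2\rangle\xi^2+O(\xi^3).$$

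Since $\gamma^2$ is real, it follows that

$$v_-=-\beta\xi-\lambda_0\gamma_1\xi^2+O(\xi^3),\qquad\lambda=\lambda_0+2(\nu-\beta\lambda_0)\gamma_1\xi+O(\xi^2),$$

$$N_+=\Gamma\xi^2+O(\xi^4),\qquad N_-=\Gamma\xi^2(\mu+2\nu\xi\operatorname{Re}\gamma_1)+O(\xi^4).\tag{29}$$

Fix $\alpha$ with $\sin\alpha\ne0$. Let $\ell=-\ln(1-e^{2i\alpha})$ and $h=e^{2i\alpha}/(1-e^{2i\alpha})$. Inserting $g=v/(1+\gamma v)$ and $r=-1/(1+\gamma v)$ into (10) gives

$$\Omega_{\sigma\sigma}=-\frac{\sin^2q_F}{2\pi}\,v_\sigma^2\Big\{\ell-2i\sin q_F\big[v_\sigma\ell+(v_\sigma+\tilde v_\sigma)h\big]\Big\}+O(\xi^4),$$

where $\tilde v_\sigma=v_\sigma\cos^2(\theta/2)+v_{-\sigma}\sin^2(\theta/2)$. The terms of order $\xi^4$ in the bracket of (26) cancel, leaving

$$-\frac i\pi\,\Gamma\xi^5\sin^2q_F\Big\{\nu\Gamma\ell+\beta^2(1+\beta)\sin q_F\big[\ell+(1+\cos\theta)h\big]\Big\}+O(\xi^6).$$

Now $\operatorname{Re}\ell=-\ln|2\sin\alpha|$ and $\operatorname{Re}h=-1/2$. With $\tau=(S-1)^2\sin q_F/\Gamma$, we obtain

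$$\mathcal P(\alpha)=\frac{(S+1)\sin^2q_F}{\pi I\,(S^2+S+1)^2}\Big[(2S-1+\tau)\ln|2\sin\alpha|+\tau\cos^2\frac\theta2\Big]+O(I^{-2}).\tag{30}$$

Away from the resonances $\sin\alpha=0$, the oscillation therefore falls as $1/I$.

**The peak at strong coupling.** The expansion (30) is not uniform in $\alpha$. For $\theta<\pi$, let $\mathbf n$ be the unit bisector of the two magnetizations. Then

$$r_1r_2=1-\frac{4i\xi\sin q_F}{S+1}\Big(1+S\cos\frac\theta2\;\boldsymbol\sigma\cdot\mathbf n\Big)+O(\xi^2).$$

Its eigenprojections are $(1\pm\boldsymbol\sigma\cdot\mathbf n)/2+O(\xi)$, and its eigenvalues are

$$z_\pm=1-2i\alpha_\pm+O(\xi^2),\qquad\alpha_\pm=\frac{2\xi\sin q_F}{S+1}\Big(1\pm S\cos\frac\theta2\Big).\tag{31}$$

Moreover, $|r_\sigma|^{-2}=1-4\sin q_F\operatorname{Im}v_\sigma+4\sin^2q_F|v_\sigma|^2\ge1+c\xi^2$. The logarithm in (10) is therefore $O(\ln I)$ for every $\alpha$. Keeping the leading terms of (29), we find, uniformly in $\alpha$,

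$$\mathcal P(\alpha)=-\frac{\mathcal P_\infty}\pi\Big[\arg(1-e^{2i\alpha}z_+)-\arg(1-e^{2i\alpha}z_-)\Big]+O\Big(\frac{\ln I}I\Big),\tag{32}$$

where $\mathcal P_\infty=\beta^2\sin^2q_F\cos(\theta/2)/[\Gamma(1+\mu)^2]$. For $\theta=\pi$ the matrix $r_1r_2$ is scalar, and (32) holds with a vanishing first term.

Both arguments in (32) lie in $(-\pi/2,\pi/2)$. At $\alpha=(\alpha_++\alpha_-)/2$ their difference tends to $\pi$ when $\theta<\pi$. Consequently

$$\boxed{\;\lim_{I\to\infty}\max_\alpha|\mathcal P(\alpha)|=\mathcal P_\infty=\frac{\sin^2q_F}{4\Gamma}\Big(\frac{S^2-1}{S^2+S+1}\Big)^2\cos\frac\theta2.\;}\tag{33}$$

The two spin states of the spacer become resonant at slightly different phases $\alpha_\pm$. Increasing the coupling narrows the interval between them, but does not remove the polarization inside it.

This peak occurs at actual thicknesses. At $E=-5$ we have $q_F=\pi/3$, so every $L$ divisible by three has $\alpha=0$ modulo $\pi$. By (31) and (32),

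$$\lim_{I\to\infty}\mathcal P(0)=\begin{cases}-\mathcal P_\infty,&S\cos(\theta/2)>1,\\[2pt]0,&S\cos(\theta/2)<1.\end{cases}\tag{34}$$

For $S=7/2$ the oscillation thus survives at infinite coupling whenever $\theta<2\arccos(2/7)\approx147^\circ$. These limits do not contradict the decrease reported in Ref. [3] for $IS$ between 0.1 and 0.4 of the bandwidth. They show that it does not extend to all couplings.

## IV. Concluding remarks

We have obtained the leading oscillation of the spin polarization in the quantum s-f double junction, for arbitrary spin, coupling and relative magnetization. Although the number of magnons is unbounded, the term of order $1/L$ is fixed by single-plane quantities. Absorption of magnons out of order, and multiple occupation of a site, enter only at order $L^{-2}$. The amplitude is linear in $I$ at weak coupling. At strong coupling it falls as $1/I$ off resonance, while its peak tends to the value (33).

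The derivation concerns one electron, initially saturated monolayers and negligible magnon energies. For the strictly Hermitian model, the error bound has been proved after a smooth average over the band offset. A bound at a single sharp offset with $\eta=0$ remains open, as does the extension to finite temperature.

## References

1. J. S. Moodera, X. Hao, G. A. Gibson and R. Meservey, Phys. Rev. Lett. **61**, 637 (1988).
2. D. C. Worledge and T. H. Geballe, J. Appl. Phys. **88**, 5277 (2000); G.-X. Miao, M. Müller and J. S. Moodera, Phys. Rev. Lett. **102**, 076601 (2009).
3. A. Saffarzadeh, Eur. Phys. J. B **24**, 149 (2001); cond-mat/0112464.
4. A. Saffarzadeh, *Tunnel magnetoresistance in double spin filter junctions*, cond-mat/0305713.
5. B. S. Shastry and D. C. Mattis, Phys. Rev. B **24**, 5340 (1981).
6. R. Metzke and W. Nolting, Phys. Rev. B **58**, 8579 (1998); cond-mat/9806234.
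7. W. Nolting *et al.*, Phys. Rev. B **54**, 14455 (1996); R. Schiller and W. Nolting, cond-mat/9907049.
8. P. Bruno, Phys. Rev. B **52**, 411 (1995); J. Phys.: Condens. Matter **11**, 9403 (1999).
9. H. Itoh, J. Inoue, A. Umerski and J. Mathon, Phys. Rev. B **68**, 174421 (2003).
10. W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970); G. F. Reiter, Phys. Rev. B **49**, 1536 (1994).
11. W. Kohn, Phys. Rev. **74**, 1763 (1948).
12. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, Sec. 3.
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 3.1.
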